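\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathbf f}
\newcommand{\rr}{\mathbf r}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
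\newcommand{\ran}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Graded dimensions of RoCK blocks]{Graded dimensions of RoCK blocks\\ in all affine types and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a product formula for the graded dimensions of Gelfand-Graev truncations of RoCK blocks of cyclotomic quiver Hecke algebras and superalgebras. It holds in every affine type, at every level, and for every pair of colored compositions. We also show that the RoCK bound is sharp, and deduce the graded Shapovalov determinants of the basic representations of twisted type.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find a closed formula for the graded dimensions of Gelfand-Graev idempotent truncations of RoCK blocks, in any affine type and at any level. It extends the main theorem of Kleshchev \cite{K1}, which gives the ungraded dimension in type $A_{2\ell}^{(2)}$, for the highest weight $\La_0$, with one of the two idempotents fixed. As in \cite{K1}, what we compute is a value of the Shapovalov form.

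Let $\g$ be an affine Kac-Moody algebra with simple roots $\al_0,\dots,\al_\ell$, null-root $\de$ and Weyl group $W$. The invariant form $(\cdot|\cdot)$ is scaled so that the shortest simple roots have square length $2$. In type $A_{2\ell}^{(2)}$ we label the vertices so that $\de=2\al_0+\dots+2\al_{\ell-1}+\al_\ell$. In the other types, $\ell$ denotes the vertex labeled $0$ in \cite{Kac}. Put $J:=\{0,\dots,\ell-1\}$. Fix a dominant integral weight $\La$ with $\ka:=(\La|\de)>0$. Let $V$ be the irreducible $U_q(\g)$-module of highest weight $\La$, with set of weights $P(\La)$ and Shapovalov form $(\cdot,\cdot)_q$.

For $j\in J$, let $r_j$ be the least positive integer such that $r_j\de-\al_j$ is a root, and put $r:=\max_j r_j$. Thus $r=1$ in the untwisted types and in type $A_{2\ell}^{(2)}$. Put $c_j:=2$ if $\g$ has type $A_{2\ell}^{(2)}$ and $j=0$, and $c_j:=1$ otherwise. Set
$$
\ga_j:=r_j\de-c_j\al_j,\qquad \epsilon_j:=c_j(\al_j|\al_j)/2,\qquad t_j:=q^{\epsilon_j},\qquad L_j:=r_j\ka/\epsilon_j\in\Z_{>0}.
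$$
In \S\ref{SSGG} we define \emph{Gelfand-Graev monomials} $F(m,j)$. These are products of divided powers which lower weights by $mr_j\de$. In type $A_{2\ell}^{(2)}$ they can be taken to be the monomials of \cite{K1}:
\begin{equation}\label{EOld}
F(m,j)=F_j^{(m)}\cdots F_1^{(m)}F_0^{(2m)}F_1^{(m)}\cdots F_j^{(m)}F_{j+1}^{(2m)}\cdots F_{\ell-1}^{(2m)}F_\ell^{(m)}.
\end{equation}
A \emph{colored composition} $(\mu,\bj)\in\Z_{\ge0}^n\times J^n$ has \emph{degree} $\sum_a\mu_ar_{j_a}$, and we put $F(\mu,\bj):=F(\mu_n,j_n)\cdots F(\mu_1,j_1)$.

We call an integral weight $\xi$ \emph{RoCK} if
\begin{equation}\label{ERock}
(\xi|\al_j)\le0\quad\text{and}\quad \xi+r_j\de-\al_j\notin P(\La)\qquad\text{for all } j\in J.
\end{equation}
Every $W$-orbit in $P(\La)$ contains RoCK weights. If $d$ is a positive multiple of $r$, then $w\La-d\de$ is RoCK if and only if
\begin{equation}\label{ERockExt}
(w\La\,|\,\al_j+(d-r_j)\de)\le0\qquad\text{for all } j\in J.
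\end{equation}
In the setting of \cite{K1}, with $\theta=\La_0-w\La_0+d\de$, this says that $(\theta|\al_0^\vee)\ge2d$ and $(\theta|\al_i^\vee)\ge d-1$ for $0<i<\ell$. (The index $i=\ell$ is also listed in \cite{K1}. It has to be omitted, because $(\theta|\de)=0$.)

For $j,k\in J$, let $p$ be whichever of $j,k$ has the longer root if $\g$ is twisted, and the shorter root if $\g$ is untwisted. If the lengths agree, take either. Put $z:=x^{r_p/r_j}y^{r_p/r_k}$ and
$$
\phi_{jk}(z):=\begin{cases}
\dfrac{(1+t_jz)^{c_j-1}}{(1-z)(1-t_j^2z)}&\text{if } j=k,\\[2mm]
1+t_pz&\text{if }(\al_j|\al_k)<0,\\
1&\text{otherwise,}
\end{cases}
\qquad
\Phi_{jk}(x,y):=\prod_{n=0}^{L_p-1}\phi_{jk}(t_p^{2n}z).
$$

\vspace{2mm}
\noindent{\bf Main Theorem.}
{\em Let $\la\in P(\La)$ satisfy $\la+\de\notin P(\La)$, and suppose that $\la-d\de$ is RoCK. Then for all $v,v'\in V_\la$ and all colored compositions $(\mu,\bj)$, $(\nu,\bk)$ of degree $d$ we have
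\begin{equation}\label{EMain}
\big(F(\mu,\bj)v,F(\nu,\bk)v'\big)_q=(v,v')_q\cdot[x^\mu y^\nu]\prod_{a,b}\Phi_{j_ak_b}(x_a,y_b),
\end{equation}
where $[x^\mu y^\nu]$ denotes the coefficient of $\prod_ax_a^{\mu_a}\prod_by_b^{\nu_b}$.}
\vspace{2mm}

Suppose that $v,v'$ are products of divided powers applied to the highest weight vector, for instance the extremal vector $v_{w\La}$. By the categorification theorems \cite{KK,KKO}, the left side of \eqref{EMain} is then, up to a shift, the graded dimension of $eR_\theta^\La e'$. Here $R_\theta^\La$ is the cyclotomic quiver Hecke algebra or superalgebra, $\theta=\La-\la+d\de$, and $e,e'$ are the corresponding divided power idempotents.

For example, in type $A_{2\ell}^{(2)}$ all $t_j$ equal $q^2$ and all $L_j$ equal the level $L$ of $\La$. Let $F(\omega_d):=\sum_{\bk\in J^d}F((1^d),\bk)$, and let $s$ be the sum of the parts of $\mu$ of color $\ell-1$. Then \eqref{EMain} gives
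\begin{multline*}
\big(F(\mu,\bj)v_{w\La},F(\omega_d)v_{w\La}\big)_q\\
=\binom{d}{\mu_1\,\cdots\,\mu_n}(1+q^4+\dots+q^{4L-4})^d\,(1+q^2)^{2(d-s)}(1+q^2+q^4)^s.
\end{multline*}
The theorem of \cite{K1} is the case $L=1$, $q=1$.

The RoCK bound is sharp. For level one weights in the simply laced and twisted types, and $d$ a positive multiple of $r$, formula \eqref{EMain} holds \emph{if and only if} $\la-d\de$ is RoCK (Theorem~\ref{TSharp1}). In particular, the theorem of \cite{K1} characterizes RoCK blocks. In any type and level, for $\la\in W\La$, the formula fails at the first $d$ violating \eqref{ERockExt}, provided $d\ge4r$ (see Theorem~\ref{TSharp2} for the precise statement). The unrestricted converse is false in higher level (Example~\ref{ExAcc}), and we do not classify the accidental equalities for small $d$. Finally, Theorem~\ref{TDet} gives the graded Shapovalov determinant of every weight space of a basic representation of simply laced or twisted type.

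The closest earlier results concern level one. There RoCK blocks are described by generalized Schur algebras, by Evseev and Kleshchev \cite{EK} in type $A_\ell^{(1)}$ and by Kleshchev \cite{K2} in type $A_{2\ell}^{(2)}$. These two cases of \eqref{EMain} can be read off from those descriptions. Higher level RoCK blocks are studied in \cite{Ly,We,MNSS}, and \cite{DKM} is part of a program to find local models for them. We do not construct such a model. Gelfand-Graev words come from \cite{KM,K3}; see \cite{Mu} for recent work on the imaginary strata.

Our proof shows that the $F(m,j)$ satisfy Heisenberg relations on RoCK weight spaces. This idea, and the shape of $\Phi_{jk}$, are suggested by the loop presentation of $U_q(\g)$ \cite{Be,Da} and the imaginary root vectors of \cite{BCP,Ak,BN}. The rank two reduction in \S\ref{SSFace} goes back to \cite{Be}, cf.\ \cite{MT}. We derive the relations directly, and use neither the loop presentation nor \cite{K1,K2}.

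\section{Shapovalov forms}

\subsection{Roots and weights}
Let $Q$ be the root lattice and $Q_+$ its positive cone. We write $|\be|^2:=(\be|\be)$ and $\be^\vee:=2\be/|\be|^2$, and $s_i$ for the simple reflections. Every $\be\in Q$ is uniquely of the form $\bar\be+(\deg\be)\de$ with $\bar\be\in\sum_{j\in J}\Z\al_j$.

By \cite[Proposition 6.3]{Kac}, the real roots are the $\al+n\de$, where $\al$ is in the finite root system with base $\{\al_j\}_{j\in J}$ and $r\mid n$ if $\al$ is long. In type $A_{2\ell}^{(2)}$ there are also the roots $2\al+(2n+1)\de$ with $\al$ short. Let $\cR_<$ and $\cR_>$ be the sets of positive roots $\be$ with $\bar\be<0$ and $\bar\be>0$, respectively. Let $\cC$ be the monoid generated by $\cR_<$ and $\de$.

We use the following facts from \cite[Chapters 11, 12]{Kac}. We have $P(\La)-\de\subseteq P(\La)$, so $\xi+\de$ is RoCK whenever $\xi$ is. If $\xi\in P(\La)$ and $\be$ is a real root with $(\xi|\be)>0$, then $\xi-\be\in P(\La)$. Moreover $|\xi|^2\le|\La|^2$ for all $\xi\in P(\La)$, so
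\begin{equation}\label{ENorm}
\la\in W\La,\ \ \la-\be\in P(\La)\quad\Longrightarrow\quad 2(\la|\be)\ge|\be|^2.
\end{equation}
These facts give the criterion \eqref{ERockExt}. The norm bound also shows that a sufficiently antidominant translate of any weight is RoCK.

\begin{Lemma}\label{LVan}
If $\xi$ is RoCK and $\be\in\cC\setminus\Z\de$, then $\xi+\be\notin P(\La)$.
\end{Lemma}
\begin{proof}
Write $\be=c\de-\eta$ with $\eta=-\bar\be>0$. Let $\al_k$ be a shortest simple root in the support of $\eta$. The description of the real roots gives $c\ge r_k$.

Suppose that $\xi+c\de-\eta\in P(\La)$. If $\eta':=\eta-\al_k\ne0$, then $|\eta'|\ge|\al_k|$ and $\eta'\ne-\al_k$, so $(\eta|\eta')=|\eta'|^2+(\al_k|\eta')>0$. Hence $(\eta|\al_i)>0$ for some $i$ in the support of $\eta'$. Then $(\xi+c\de-\eta\,|\,\al_i)<0$, so we may replace $\eta$ by $\eta-\al_i$. Repeating this, we reach $\xi+c\de-\al_k\in P(\La)$. As $c\ge r_k$, this contradicts \eqref{ERock}.
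\end{proof}

\subsection{The quantum group and its forms}
We work over $\Q(q)$. The algebra $U_q(\g)$ has generators $E_i,F_i$ and $T_\be$ $(\be\in Q)$, where $T_\be$ acts on $V_\xi$ as $q^{(\be|\xi)}$. Put $q_i:=q^{|\al_i|^2/2}$ and $T_i:=T_{\al_i}$, so that $[E_i,F_i]=(T_i-T_i^{-1})/(q_i-q_i^{-1})$. Let $\dagger$ be the anti-involution with $F_i^\dagger=q_i^{-1}T_iE_i$ and $T_\be^\dagger=T_\be$. The Shapovalov form is the symmetric form for which $a^\dagger$ is adjoint to $a$ and the highest weight vector has norm $1$. For the rescaled form
$$
(u,u')_0:=q^{(|\xi|^2-|\La|^2)/2}(u,u')_q\qquad(u,u'\in V_\xi),
$$
the operators $E_i$ and $F_i$ are adjoint. The extremal vectors $v_\la$ $(\la\in W\La)$ have norm $1$, and $v_{s_i\la}=F_i^{(n)}v_\la$ whenever $n=(\la|\al_i^\vee)\ge0$.

Let $\f$ be the subalgebra generated by the $F_i$, graded by $\wt F_i=\al_i$. We recall some facts from \cite[Chapters 1, 14]{Lu}, with $v=q^{-1}$. Make $\f\otimes\f$ an algebra by $(a\otimes b)(a'\otimes b')=q^{-(\wt b|\wt a')}aa'\otimes bb'$. There is a homomorphism $\rr:\f\to\f\otimes\f$, written $\rr(a)=\sum a_1\otimes a_2$, with
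$$
\rr(F_i^{(n)})=\sum_{n'+n''=n}q_i^{-n'n''}F_i^{(n')}\otimes F_i^{(n'')}.
$$
The \emph{right weights} of an element of $\f\otimes\f$ are the $\be$ for which its component in $\f\otimes\f_\be$ is non-zero. Lusztig's symmetric form is determined by
$$
\lan1,1\ran=1,\qquad\lan F_i,F_j\ran=\frac{\de_{i,j}}{1-q_i^2},\qquad\lan a,bb'\ran=\sum\lan a_1,b\ran\lan a_2,b'\ran.
$$
It is anisotropic, because the canonical basis is almost orthonormal. With $(t)_n:=\prod_{s=1}^n(1-t^{2s})$ we have $\lan F_i^{(n)},F_i^{(n)}\ran=1/(q_i)_n$.

Let $D_i^{(n)}$ be the adjoint of left multiplication by $F_i^{(n)}$. Then
\begin{equation}\label{ELeib}
D_i^{(n)}(ab)=\sum_{n'+n''=n}q_i^{n'n''}q^{-n''(\al_i|\wt a)}\,D_i^{(n')}(a)\,D_i^{(n'')}(b).
\end{equation}
Put $a^{\{m\}}:=q^{\binom m2|\wt a|^2/2}a^m$. By induction on $m$, \eqref{ELeib} gives
\begin{equation}\label{EPower}
D_i^{n+1}a=0\quad\Longrightarrow\quad D_i^{(mn)}\big(a^{\{m\}}\big)=\big(D_i^{(n)}a\big)^{\{m\}}.
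\end{equation}

The next lemma is a form of the Drinfeld double relation.

\begin{Lemma}\label{LDouble}
For $a,b\in\f$ we have
$$
\sum\lan a_2,b_2\ran\,T_{\wt a_2}\,a_1^\dagger\, b_1\,T_{\wt b_2}=\sum q^{-(\wt a_2|\wt b_2)}\lan a_1,b_1\ran\,b_2\,a_2^\dagger .
$$
\end{Lemma}
\begin{proof}
The algebra $B$ generated by $\f$ and the $T_\be$ is a Hopf algebra, in which the $T_\be$ are group-like and $\Delta(a)=\sum a_1T_{\wt a_2}\otimes a_2$ for $a\in\f$. It has the symmetric Hopf pairing $\lan aT_\al,bT_\be\ran=q^{-(\al|\be)}\lan a,b\ran$. In Sweedler notation, we claim that
$$
\sum a_{(1)}^\dagger b_{(1)}\lan a_{(2)},b_{(2)}\ran=\sum\lan a_{(1)},b_{(1)}\ran\,b_{(2)}a_{(2)}^\dagger\qquad(a,b\in B).
$$
For generators this is a defining relation. For example, for $(F_i,F_j)$ it reads $F_i^\dagger F_j-q^{-(\al_i|\al_j)}F_jF_i^\dagger=\de_{i,j}(1-T_i^2)/(1-q_i^2)$. If the claim holds for $(a,b)$ and $(a,b')$ for all $a$ in a subcoalgebra, then it holds for $(a,bb')$: move $a^\dagger$ past $b$ and then past $b'$. Applying $\dagger$ exchanges the roles of $a$ and $b$. The claim follows.
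\end{proof}

\section{Gelfand-Graev monomials}

\subsection{The subalgebra $\cM$}
Lift a basis of root vectors of $\mathfrak n_-$ to homogeneous elements of $\f$. Order them with $\cR_<$ on the left, then the imaginary roots, then $\cR_>$, with the roots of degree $0$ last. Since $\f$ is a flat deformation of $U(\mathfrak n_-)$ \cite[33.1.3]{Lu}, the ordered monomials form a basis of $\f$. Put
$$
\cI:=\sum_{\be\in\cR_>}\f\,\f_\be,\qquad\cM:=\cI^\perp,\qquad\cN:=\Big(\sum_{j\in J}\f F_j\Big)^\perp\supseteq\cM .
$$
By anisotropy, $\f=\cM\oplus\cI$. Let $\rr_0$ be the sum of the components of $\rr$ in which both weights lie in $\Z\de$.

\begin{Lemma}\label{LM}\
\begin{enumerate}
\item[(i)] $\cM_\be=0$ for $\be\notin\cC$, and $\dim\cM_{m\ga_j}\le1$. If $\deg\be=1$, then $\dim\cN_\be\le\dim\g_\be$.
\item[(ii)] $\cM$ is a subalgebra, $\rr(\cM)\subseteq\f\otimes\cM$, and $\rr_0(\cM)\subseteq\cM\otimes\cM$.
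\item[(iii)] If $\xi$ is RoCK, then $\cI_{c\de}V_{\xi+c\de}=0$ for all $c\ge0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Ordered monomials with a factor from $\cR_>$ lie in $\cI$. Among the roots of $\cR_<$ whose finite part is a multiple of $\al_j$, the root $\ga_j$ is the only one minimizing the ratio of the degree to the coefficient of $-\al_j$. So exactly one of the remaining monomials has weight $m\ga_j$. Finally, an ordered monomial of degree $1$ with more than one factor lies in $\sum_{j\in J}\f F_j$.

(ii) As $\cI$ is a left ideal, $\rr(\cM)\subseteq\f\otimes\cM$. Hence $a\in\cM$ if and only if all right weights of $\rr(a)$ lie in $\cC$, and this property is preserved by products. For $\be\in\cR_>$ we have $\be+c\de\notin\cC$, so $\cI\,\f_{c\de}\subseteq\cI$ by (i). This gives the last claim.

(iii) For $\be\in\cR_>$, every ordered monomial of weight $c\de-\be$ begins with a factor from $\cR_<$. So $\cI_{c\de}V_{\xi+c\de}\subseteq\sum_{\ga\in\cR_<}\f_\ga V_{\xi+\ga}$, which is zero by Lemma~\ref{LVan}.
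\end{proof}

\subsection{Root vectors and extremal words}\label{SSGG}
We need two known facts about the basis $\mathbf B^*$ dual to the canonical basis with respect to $\lan\cdot,\cdot\ran$.

\begin{enumerate}
\item[(B1)] If $b\in\mathbf B^*$ and $n$ is maximal with $D_i^{(n)}b\ne0$, then $D_i^{(n)}b\in\mathbf B^*$. See \cite[Lemma 5.1.1]{Ka} or \cite[14.3.2]{Lu}.
\item[(B2)] Let $w\in W$, let $N(w)$ be the set of positive roots made negative by $w^{-1}$, and let $\ga\in N(w)$. There is $X\in\mathbf B^*$ of weight $\ga$ such that $\lan X,X\ran=1-q^{|\ga|^2}$ and all right weights of $\rr(X)$ are sums of elements of $N(w)$. This is a dual PBW root vector; see \cite[38.2.3]{Lu}, \cite[\S4]{Ki} and, for the coideal property, \cite{HS}.
\end{enumerate}

For any $\ga\in\cR_<$ there is a translation $w$ with $\ga\in N(w)\subseteq\cR_<$. Let $X_\ga$ be the element given by (B2). Then $X_\ga\in\cM$. By Lemma~\ref{LM}(i), $X_{\ga_j}$ spans $\cM_{\ga_j}$, and $X_\ga$ spans $\cN_\ga$ if $\deg\ga=1$.

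Starting from $X_{\ga_j}$, apply operators $D_{i_t}^{(a_t)},\dots,D_{i_1}^{(a_1)}$ in turn until weight $0$ is reached, each time using the largest power which does not kill the current element. By (B1) the result is $1$. Fix one such \emph{extremal word} for each $j\in J$, and define
$$
g(m,j):=F_{i_t}^{(ma_t)}\cdots F_{i_1}^{(ma_1)},\qquad F(m,j):=F_j^{(c_jm)}g(m,j).
$$
All our results hold for every choice of extremal words.

\begin{Lemma}\label{LOne}
Let $i\in J$, and let $\be,\,\be+n\al_i\in\cR_<$ have degree $1$, with $n\ge0$. If $\be-\al_i$ is not a root, then $D_i^{(n)}X_{\be+n\al_i}=X_\be$ and $D_iX_\be=0$.
\end{Lemma}
\begin{proof}
We have $D_iX_\be\in\cN_{\be-\al_i}=0$. In $\g$ we have $(\ad f_i)^n\g_{-\be}=\g_{-\be-n\al_i}$. So $F_i^n\f_\be$ spans $\f_{\be+n\al_i}$ modulo $\sum_{j\in J}\f F_j$ at $q=1$, and hence also over $\Q(q)$. Thus $D_i^{(n)}X_{\be+n\al_i}$ is a non-zero multiple of $X_\be$. Now apply (B1).
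\end{proof}

\begin{Example}
In type $A_{2\ell}^{(2)}$ write $\al_0=\eps_1$, $\al_i=\eps_{i+1}-\eps_i$ for $0<i<\ell$, and $\al_\ell=\de-2\eps_\ell$. Take $m=1$ in \eqref{EOld} and omit the leftmost factor. The partial weights, read from the right, are $\de-2\eps_\ell,\dots,\de-2\eps_{j+1}$, followed when $j>0$ by
$$
\de-\eps_{j+1}-\eps_j,\ \dots,\ \de-\eps_{j+1}-\eps_1,\ \de-\eps_{j+1}+\eps_1,\ \dots,\ \de-\eps_{j+1}+\eps_j .
$$
The last partial weight is $\ga_j$, and Lemma~\ref{LOne} applies at each step. So \eqref{EOld} comes from an extremal word.
\end{Example}

\subsection{Rank two subalgebras}\label{SSFace}
Fix $j\in J$, put $q_{\ga_j}:=q^{|\ga_j|^2/2}$, and let $\Theta_j:=X_{\ga_j}/(1-q_{\ga_j}^2)$. The roots $\al_j,\ga_j$ form a Cartan datum of type $A_1^{(1)}$ if $c_j=1$, and $A_2^{(2)}$ if $c_j=2$. Its null-root is $r_j\de$. Let $\f^j\supseteq\cM^j,\cI^j$ be the objects attached to this datum, with $\ga_j$ in the role of $\al_\ell$ and $q_j$ in the role of $q$. Let $\chi_j(\be)$ be the sum of the coefficients in $\bar\be$ of the $\al_i$ with $i\ne j$.

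\begin{Lemma}\label{LFace}
There is an isometric algebra embedding $\iota_j:\f^j\to\f$ sending the generators to $F_j$ and $\Theta_j$. Moreover:
\begin{enumerate}
\item[(i)] for $a\in\f^j$, every right weight $\be$ of $\rr(\iota_ja)-(\iota_j\otimes\iota_j)\rr(a)$ has $\chi_j(\be)<0$;
\item[(ii)] $\iota_j(\cM^j)\subseteq\cM$, and $\iota_j(\cI^j)\subseteq\sum_\be\f\,\f_\be$, summed over the $\be\in\cR_>$ with $\bar\be\in\Z\al_j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A right weight $\be$ of $\rr(\Theta_j)$ is a sum of elements of $\cR_<$, so $\chi_j(\be)\le0$. If $\chi_j(\be)=0$, then each summand lies in $\ga_j+Q_+$. Since $\ga_j-\be\in Q_+$, this forces $\be\in\{0,\ga_j\}$. So (i) holds for the generators, and hence on the free algebra which they generate.

The error terms in (i) pair to zero with products of $F_j$ and $\Theta_j$, and $\lan\Theta_j,\Theta_j\ran=1/(1-q_{\ga_j}^2)$. So the pull-back of $\lan\cdot,\cdot\ran$ to the free algebra satisfies the conditions defining Lusztig's form. By anisotropy its radical maps to zero, and we obtain $\iota_j$.

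For $a\in\cM^j$, part (i) shows that no right weight of $\rr(\iota_ja)$ is in $\cR_>$, so $\iota_ja\in\cM$. The last claim holds by the definition of $\cI^j$.
\end{proof}

Put $Y(m,j):=F_j^{(c_jm)}\Theta_j^{(m)}$, with the divided power of $\Theta_j$ taken at $q_{\ga_j}$. This is the image under $\iota_j$ of the Gelfand-Graev monomial of $\f^j$. Let $G(m,j)$ be the orthogonal projection of $F(m,j)$ to $\cM$.

\begin{Proposition}\label{PGroup}
We have $F(m,j)\equiv Y(m,j)$ modulo $\cI$, and
$$
\rr_0\,G(m,j)=\sum_{m'+m''=m}G(m',j)\otimes G(m'',j).
$$
\end{Proposition}
\begin{proof}
The element $X_{\ga_j}^{\{m\}}=(q_{\ga_j})_m\Theta_j^{(m)}$ spans $\cM_{m\ga_j}$. It pairs to $1$ with $\Theta_j^{(m)}$ by Lemma~\ref{LFace}, and to $1$ with $g(m,j)$ by \eqref{EPower}. So $g(m,j)-\Theta_j^{(m)}\in\cI$, which gives the first claim.

By Lemma~\ref{LFace}(i), $\rr_0Y(m,j)$ can be computed in $\f^j$. It is the sum of the $Y(m',j)\otimes Y(m'',j)$ with coefficients $q^{-m'm''|c_j\al_j+\ga_j|^2/2}=1$. Now let $h,h'\in\cM$ have weights in $\Z\de$. Since $hh'\in\cM$,
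$$
\lan G(m,j),hh'\ran=\lan Y(m,j),hh'\ran=\sum\lan G(m',j),h\ran\lan G(m'',j),h'\ran .
$$
The second claim follows, because $\rr_0\,G(m,j)\in\cM\otimes\cM$.
\end{proof}

\section{Shapovalov form on RoCK weight spaces}

\subsection{Heisenberg relations}
Put $\mathsf F_j(x):=\sum_mF(m,j)x^m$ and
$$
\Psi_{jk}(x,y):=\sum_{m,n}\lan G(m,j),G(n,k)\ran x^my^n,\qquad\widetilde\Phi_{jk}(x,y):=\frac{\Psi_{jk}(x,y)}{\Psi_{jk}(x,q^{2r_k\ka}y)}.
$$
The series $\Psi_{jk}$ does not depend on $\La$.

\begin{Theorem}\label{THeis}
Let $u\in V_\la$, where $\la$ is any weight such that $\la-nr_k\de$ is RoCK. Then
$$
\mathsf F_j(x)^\dagger\,\mathsf F_k(y)\,u\equiv\widetilde\Phi_{jk}(x,y)\,\mathsf F_k(y)\,\mathsf F_j(x)^\dagger\,u\pmod{y^{n+1}}.
$$
\end{Theorem}
\begin{proof}
Let $n'\le n$, so that $\xi:=\la-n'r_k\de$ and $\la$ are both RoCK. Apply Lemma~\ref{LDouble} to $u$, with $a=G(m,j)$ and $b=G(n',k)$. The weights of $a_2$ and $b_2$ lie in $\cC$. On the left side we have $b_1u\in V_{\xi+\wt b_2}$, and on the right side $a_2^\dagger u\in V_{\la+\wt a_2}$. By Lemma~\ref{LVan}, only the terms in which all weights lie in $\Z\de$ survive. These terms are given by Proposition~\ref{PGroup}, and $T_\de$ acts as $q^\ka$. So for $\mathsf G_j(x):=\sum_mG(m,j)x^m$ we get
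$$
\Psi_{jk}(x,q^{2r_k\ka}y)\,\mathsf G_j(x)^\dagger\,\mathsf G_k(y)\,u\equiv\Psi_{jk}(x,y)\,\mathsf G_k(y)\,\mathsf G_j(x)^\dagger\,u\pmod{y^{n+1}}.
$$
All weight spaces involved here are RoCK. By Lemma~\ref{LM}(iii), $F(m,i)$ and $G(m,i)$ induce the same maps into such spaces, so their adjoints induce the same maps out of them. We may therefore replace $\mathsf G$ by $\mathsf F$.
\end{proof}

\begin{Corollary}\label{CProd}
The Main Theorem holds with $\widetilde\Phi$ in place of $\Phi$.
\end{Corollary}
\begin{proof}
Since $\la+c\de\notin P(\La)$ for $c>0$, we have $\mathsf F_j(x)^\dagger v'=v'$. In the pairing of $\prod_a\mathsf F_{j_a}(x_a)v$ with $\prod_b\mathsf F_{k_b}(y_b)v'$, transfer the factors $\mathsf F_{j_a}(x_a)$ to the second argument one at a time, and commute each through to $v'$. In degrees at most $d$, only the RoCK weights $\la-c\de$ with $c\le d$ occur, so Theorem~\ref{THeis} applies.
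\end{proof}

\subsection{Computation of $\Psi_{jk}$}
For weight reasons, $\Psi_{jk}$ is a power series $\Psi_{jk}(z)$ in $z=x^{r_p/r_j}y^{r_p/r_k}$. The substitution $y\mapsto q^{2r_k\ka}y$ multiplies $z$ by $t_p^{2L_p}$. So the following proposition gives $\widetilde\Phi_{jk}=\Phi_{jk}$ and completes the proof of the Main Theorem.

\begin{Proposition}\label{PKernel}
For all $j,k\in J$ we have $\Psi_{jk}(z)=\phi_{jk}(z)\,\Psi_{jk}(t_p^2z)$.
\end{Proposition}
\begin{proof}
\emph{Step 1: test vectors.} Suppose that $\g$ is twisted or of type $A_1^{(1)}$. Then $\ka_0:=\epsilon_i/r_i$ does not depend on $i\in J$. Let $d$ be a positive multiple of $r_p$, and put $m_i:=d/r_i$ for $i=j,k$. Choose an integral weight $\la$ with
$$
(\la|\de)=\ka_0,\qquad(\la|\al_i^\vee)=1-c_im_i\quad(i=j,k),
$$
and with $(\la|\al_i^\vee)$ very negative for the other $i\in J$. Such a weight exists; in type $A_{2\ell}^{(2)}$ one takes $(\la|\al_0^\vee)$ odd. Take $\La$ to be the dominant weight in $W\la$. By \eqref{ENorm}, $\la-d\de$ is RoCK, and $L_p=1$. So by Corollary~\ref{CProd},
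\begin{equation}\label{ETest}
\big(F(m_j,j)v_\la,F(m_k,k)v_\la\big)_q=[z^{d/r_p}]\ \Psi_{jk}(z)/\Psi_{jk}(t_p^2z).
\end{equation}

For $i=j,k$, the weight $\la_i':=\la-d\de-\al_i$ is the reflection of $\la$ in the root $\al_i+d\de$. Hence $\la_i:=s_i\la_i'=\la-m_i\ga_i$ is also extremal, and $(\la_i|\al_i^\vee)=c_im_i+1$. Thus $g(m_i,i)v_\la=\zeta_iv_{\la_i}$ for a scalar $\zeta_i$, and
\begin{equation}\label{EZeta}
F(m_i,i)v_\la=\zeta_iE_iv_{\la_i'},\qquad\big(E_iv_{\la_i'},E_iv_{\la_i'}\big)_q=\sum_{a=0}^{c_im_i}q_i^{2a}=[z^{m_i}]\,\phi_{ii}(z).
\end{equation}

\emph{Step 2: $j=k$.} If $\ell=1$, then $g(m,0)=F_1^{(m)}$ and $(\la|\al_1^\vee)=m_0$, so $\zeta_0=1$. The claim then follows from \eqref{ETest} and \eqref{EZeta}. For general $\g$, Lemma~\ref{LFace}(ii) shows that $\iota_j$ commutes with the projections to $\cM^j$ and $\cM$. By Proposition~\ref{PGroup}, $G(m,j)$ is the image of the corresponding element of $\f^j$. As $\iota_j$ is isometric, we are reduced to $\ell=1$.

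\emph{Step 3: $j\ne k$ and $\g$ is twisted.} Step 2 gives $\zeta_j^2=\zeta_k^2=1$. Since $E_k$ and $F_j$ commute, the left side of \eqref{ETest} is
$$
\pm q^{d\ka_0}\big(E_jv_{\la_j'},E_kv_{\la_k'}\big)_0=\pm q^{d\ka_0}\big(F_kv_{\la_j'},F_jv_{\la_k'}\big)_0 .
$$
We have
$$
(\la_j'|\al_k)=|\al_k|^2/2-(d/r_p)\epsilon_p-(\al_j|\al_k),
$$
where $\epsilon_p\ge|\al_k|^2/2$, and $-(\al_j|\al_k)$ equals $\epsilon_p$ or $0$ according as $j,k$ are adjacent or not. So $F_kv_{\la_j'}=0$ unless $j,k$ are adjacent and $d=r_p$. In that case $(\la_j'|\al_k^\vee)=(\la_k'|\al_j^\vee)=1$, and both vectors equal the extremal vector of weight $\la-d\de-\al_j-\al_k$. The pairing is then $\pm t_p$. The sign is $+$, because the left side of \eqref{ETest} is a graded dimension \cite{KK}.

\emph{Step 4: $j\ne k$ and $\g$ is untwisted.} We may assume $|\al_j|\le|\al_k|$, so that $t_p=q_j$. By Lemma~\ref{LFace}(ii), $Y(m,j)-G(m,j)$ lies in a sum of spaces $\f\,\f_\be$ with $\chi_k(\be)>0$. By Lemma~\ref{LFace}(i) it is therefore orthogonal to $\iota_k(\f^k)$. The same holds with $j,k$ exchanged. Using \eqref{ELeib}, we obtain
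\begin{equation}\label{ECross}
\begin{split}
\lan G(m,j),G(m,k)\ran&=\lan Y(m,j),Y(m,k)\ran\\
&=q^{-m^2(\al_j|\al_k)}\big\lan F_j^{(m)}D_k^{(m)}\big(\Theta_j^{(m)}\big),\Theta_k^{(m)}\big\ran .
\end{split}
\end{equation}
Put $\be:=\de-\al_j-\al_k$. If $j,k$ are not adjacent, then $D_k\Theta_j\in\cN_\be=0$, and so $\Psi_{jk}=1$.

Suppose that $j,k$ are adjacent, and write $q_k=q_j^n$. Then $\be\in\cR_<$ and $|\be|=|\al_j|$, while $\be-\al_k$ is not a root. Lemma~\ref{LOne} and \eqref{EPower} give
$$
D_k^{(m)}\big(\Theta_j^{(m)}\big)=X_\be^{\{m\}}/(q_j)_m .
$$
Lemma~\ref{LOne} also gives $D_j^{(n)}X_{\ga_k}=X_{\ga_k-n\al_j}=D_j^{(n-1)}X_\be$. Hence $D_jX_{\ga_k}=[n]_jX_\be$, where $[n]_j$ is the quantum integer at $q_j$.

The operator $\ad_j(a):=F_ja-q^{-(\al_j|\wt a)}aF_j$ preserves $\cN$, as one sees from the components of $\rr$ of right weight $\al_i$, $i\in J$. So $\ad_jX_{\ga_k}\in\cN_{\de+\al_j-\al_k}=0$, and $\ad_jX_\be=cX_{\ga_k}$ for a scalar $c$. Pairing with $X_{\ga_k}$ gives $c(1-q_k^2)=[n]_j(1-q_j^2)$, that is, $c=q_j/q_k$.

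The divided powers of $\ad_j$ satisfy \eqref{ELeib} with $q_j^{-n'n''}$ in place of $q_j^{n'n''}$. Hence $\ad_j^{(m)}(X_\be^m)=(q_j/q_k)^{\binom m2}c^mX_{\ga_k}^m$. Modulo $\f F_j$ we therefore have
$$
F_j^{(m)}X_\be^{\{m\}}\equiv\ad_j^{(m)}\big(X_\be^{\{m\}}\big)=(q_j/q_k)^{m^2}X_{\ga_k}^{\{m\}}.
$$
Now $q^{-(\al_j|\al_k)}=q_k$ and $\lan X_{\ga_k}^{\{m\}},\Theta_k^{(m)}\ran=1$, so \eqref{ECross} equals $q_j^{m^2}/(q_j)_m$. The series $\Psi(z)=\sum_mq_j^{m^2}z^m/(q_j)_m$ satisfies $\Psi(z)=(1+q_jz)\Psi(q_j^2z)$, as required.
\end{proof}

\section{Beyond RoCK weights}

We call $\La$ \emph{basic} if $L_j=1$ for all $j\in J$. This means that $\g$ is simply laced or twisted and $\La$ has level one.

\subsection{Sharpness of the RoCK bound}

\begin{Theorem}\label{TSharp1}
Let $\La$ be basic, $\la\in W\La$, and $d$ a positive multiple of $r$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\la-d\de$ is RoCK;
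\item[(ii)] \eqref{EMain} holds for $v=v'=v_\la$ and all colored compositions of degree $d$;
\item[(iii)] $F(d/r_j,j)v_\la\ne0$ for all $j\in J$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The Main Theorem gives (i)$\Rightarrow$(ii). All coefficients of $\phi_{jj}$ are non-zero, so (ii)$\Rightarrow$(iii). Assume (iii), and put $m=d/r_j$. Then $\la-m\ga_j\in P(\La)$, so $2(\la|\ga_j)\ge m|\ga_j|^2$ by \eqref{ENorm}. This says $\epsilon_j-c_j(\la|\al_j)\ge mc_j\epsilon_j$. Hence $(\la|\al_j)\le-(m-1)\epsilon_j=-(d-r_j)\ka$, which is \eqref{ERockExt}.
\end{proof}

The formula of \cite{K1} for $\mu=(d)$ implies (iii), so it too fails for some $(\mu,\bj)$ in every non-RoCK block. In higher level we have the following result. When $r=1$, its hypothesis just says that $d\ge4$ is the first degree in which $\la-d\de$ is not RoCK.

\begin{Theorem}\label{TSharp2}
Let $\La$ be arbitrary, $\la\in W\La$ and $d\ge4r$. Suppose that $\la-(d-1)\de$ is RoCK, and that $(\la\,|\,\al_j+(d-r_j)\de)>0$ for some $j\in J$ with $r_j\mid d$. Put $m:=d/r_j$. Then at $q=1$ the number $(F(m,j)v_\la,F(m,j)v_\la)_q$ is strictly smaller than the value in \eqref{EMain} if $L_j\le2$, and strictly larger if $L_j\ge3$.
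\end{Theorem}
\begin{proof}
We work at $q=1$ over $\mathbb R$, where the form is positive definite \cite[Theorem 11.7]{Kac}. Write $v=v_\la$. For a positive real root $\ga$, let $e_\ga,f_\ga$ be mutually adjoint generators of the corresponding $\mathfrak{sl}_2$. As $\la-(d-1)\de$ is RoCK, we have
\begin{equation}\label{EDeep}
(\la|\al_i+c\de)\le0\qquad(i\in J,\ \ r_i\mid c,\ \ c<d-r_i).
\end{equation}
In particular $(\la|\al_i)\le-(d-2r)\ka$.

Let $B\ne1$ be a product of root vectors from $\cR_>$, of weight $\eta+c\de$ with $\deg\eta=0$ and $c<d$. Suppose that $Bv\ne0$. By \eqref{ENorm},
$$
0<(\la|\eta+c\de)\le\ka\big(d-1-\operatorname{ht}(\eta)(d-2r)\big).
$$
As $d\ge4r$, this forces $\operatorname{ht}(\eta)=1$. Together with \eqref{EDeep}, we get
\begin{equation}\label{EB}
B=f_{\al_i+c\de}\quad\text{for some }i\in J,\text{ with }c\ge d-r_i.
\end{equation}

\emph{Reduction to rank two.} Expand $g(m,j)$ in ordered monomials $AB$, where $B$ collects the factors from $\cR_>$. If $B\ne1$, then $A$ has positive degree. If also $Bv\ne0$, then by \eqref{EB} the weight of $A$ has degree at most $r$ and finite part $-c_jm\al_j-\al_i$. But for a root $n\de-\al\in\cR_<$ with $\al\in\Z\al_i+\Z\al_j$, the coefficient of $\al_j$ in $\al$ is at most $3n/r_j$. This gives $d=mr_j\le3r$, a contradiction. Hence
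$$
F(m,j)v=\zeta\,Yv,\qquad Y:=f_{\al_j}^{(c_jm)}f_{\ga_j}^{(m)},
$$
for a constant $\zeta$ independent of $\la$. We compute with $Y$ in the rank two affine algebra $\g^j$ with simple roots $\al_j,\ga_j$, which acts on the module through $\g$.

\emph{The error term.} Put $\be:=\al_j+(d-r_j)\de$, $\be':=r_j\de-\al_j$ and $u:=f_\be v\ne0$. Expand $Y$ in ordered monomials for $\g^j$. By \eqref{EB},
$$
Yv=Hv+\eta_1f_{\be'}u,
$$
where $H$ is a polynomial in the imaginary root vectors and $\eta_1$ is a scalar. We have $e_{\be'}v=e_{\be'}u=0$ by \eqref{ENorm} and \eqref{EDeep}. Commuting $e_{\be'}$ through $H$ produces the root vectors $f_{\al_j+c\de}$ with $c\le d-r_j$, and all of these except $f_\be$ kill $v$. So $e_{\be'}Hv=\eta_2u$ for a scalar $\eta_2$. The element $H$ and the scalars $\eta_1,\eta_2$ depend only on $m$ and $\g^j$. Put $b:=(\la|\be^\vee)$, so that $1\le b\le c_jL_j$ by \eqref{EDeep}. With $N:=(\la-\be\,|\,\be'^\vee)=c_jmL_j-b+2$ we obtain
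\begin{equation}\label{EErr}
\|Yv\|^2-\|Hv\|^2=(2\eta_1\eta_2+\eta_1^2N)\,\|u\|^2 .
\end{equation}

The imaginary root vectors form a Heisenberg algebra whose annihilation operators kill $v$. So $\|Hv\|^2$ depends only on $\ka$. For a sufficiently antidominant $\la'\in W\La$ we have $F(m,j)v_{\la'}=\zeta Hv_{\la'}$. Therefore $\zeta^2\|Hv\|^2$ is the value in \eqref{EMain}. In particular $\zeta\ne0$ and $H\ne0$.

\emph{The constants.} Repeat the calculation for $\g^j$ itself, with an extremal vector $v^\circ$ of level one whose weight $\la^\circ$ has $(\la^\circ|\ga_j^\vee)=m-1$. The hypotheses hold, with $b=1$ and $N=c_jm+1$. Here $f_{\ga_j}^{(m)}v^\circ=0$, so $Hv^\circ=-\eta_1f_{\be'}u^\circ$. The Heisenberg creation operators act freely, so $Hv^\circ\ne0$ and $\eta_1\ne0$. Applying $e_{\be'}$ gives $\eta_2=-\eta_1(c_jm+1)$. Thus \eqref{EErr} equals
$$
\eta_1^2\,\big(c_jm(L_j-2)-b\big)\,\|u\|^2 .
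$$
This is negative if $L_j\le2$. If $L_j\ge3$ it is positive, because $m\ge4$ and $b\le c_jL_j$.
\end{proof}

\begin{Example}\label{ExAcc}
Let $\g$ have type $A_1^{(1)}$, so $J=\{0\}$, and let $\la=\La=\La_0+2\La_1$. The weight $\La-\de$ is not RoCK, since $(\La|\al_0)>0$. Nevertheless $F_0F_1v_\La$ has norm $(1+q^2)(1+q^2+q^4)$, which is the value in \eqref{EMain} for $L_0=3$. So the implication (ii)$\Rightarrow$(i) of Theorem~\ref{TSharp1} does not extend to all levels.
\end{Example}

\subsection{Shapovalov determinants}
Let $\La$ be basic, and put $\mathsf p(n):=\dim V_{\La-n\de}$. For $s\ge1$, put $\tau:=q^{s\ka}$ and let $C_s$ be the matrix indexed by $\{j\in J: r_j\mid s\}$ with entries
$$
(C_s)_{jj}=1+\tau^2+(-1)^{s-1}(c_j-1)\tau,\qquad(C_s)_{jk}=(-1)^{s/r_p-1}\,\frac{r_p}{r_k}\,\tau
$$
for adjacent $j,k$, and $0$ elsewhere. In type $A_{2\ell}^{(2)}$ one finds $\det C_s=\sum_{i=0}^{2\ell}\big((-1)^{s-1}q^{2s}\big)^i$.

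\begin{Theorem}\label{TDet}
For all $w\in W$ and $d\ge0$, the Gram determinant of $(\cdot,\cdot)_q$ on the canonical basis of $V_{w\La-d\de}$ is
$$
\prod_{s=1}^d(\det C_s)^{\mathsf p(d-s)+\mathsf p(d-2s)+\cdots}.
$$
\end{Theorem}

At $q=1$ this is due to Brundan and Kleshchev \cite{BK}, whose use of power sums we follow. The untwisted case is due to Tsuchioka \cite{Ts}. As we recall it, \cite{Ts} also conjectures a formula for the twisted types; we have not compared the two statements.

\begin{proof}
The Gram determinant of the canonical basis lies in $1+q\Z[q]$ \cite[19.3.3]{Lu}. The operators $T'_{i,1}$ and $T''_{i,1}$ of \cite[5.2.1]{Lu} are automorphisms of the $\Z[q,q^{-1}]$-form of $V$, and their defining formulas show that they are adjoint for $(\cdot,\cdot)_0$. So the determinants for $\xi$ and $s_i\xi$ differ by a unit $\pm q^n$, and hence are equal. We may thus assume that $w\La-d\de$ is RoCK.

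Let $S$ be the tensor product of copies of the ring of symmetric functions, indexed by $J$, with its Hall form. Give the complete symmetric function $h_{j,m}$ and the power sum $p_{j,m}$ degree $mr_j$. The monomials in the $h_{j,m}$ form a basis of $S_d$ on which the Hall form has determinant $1$. Their number is $\mathsf p(d)$ by \cite[Corollary 8.3, Proposition 12.13]{Kac}.

Let $\psi$ be the algebra endomorphism of $\Q(q)\otimes S$ with $\psi(p_{k,s/r_k})=\sum_j(C_s)_{jk}\,p_{j,s/r_j}$. We have
$$
\log\Phi_{jk}(x,y)=\sum_s\frac{r_k}{s}\,(C_s)_{jk}\,x^{s/r_j}y^{s/r_k}.
$$
By the Cauchy identity, the Main Theorem therefore says that the Gram matrix of the corresponding vectors $F(\mu,\bj)v_{w\La}$ is that of the Hall form twisted by $\psi$. Its determinant is $\det(\psi|_{S_d})$. Triangularizing the $C_s$ shows that this is the stated product, which lies in $1+q\Z[q]$.

Let $M$ be the square matrix expressing these vectors in the canonical basis. Its entries are bar-invariant Laurent polynomials, and $(\det M)^2$ is a ratio of two elements of $1+q\Z[q]$. Hence $(\det M)^2=1$, and the theorem follows.
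\end{proof}

\end{document}
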